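\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\overline\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{Logarithmic stability in the identification of a rigid inclusion of
class $C^{1,\alpha}$ in isotropic and anisotropic Kirchhoff-Love plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the determination of a rigid inclusion in a thin elastic plate from
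the deflection and the slope that a couple field produces on a part of the
edge. We prove a stability estimate of log type from one measurement for
inclusions of class $C^{1,\alpha}$, when the plate is isotropic with Lipschitz
moduli, or homogeneous with arbitrary anisotropy. This rate was known for
$C^{6,\alpha}$ inclusions in isotropic plates with $C^4$ moduli. For a general
anisotropic plate with $C^{1,1}$ coefficients we obtain the same rate from one
measurement if the rigid displacement of the inclusion is known, and from four
measurements otherwise. No condition on the characteristic roots is needed. We
also show that a power of the logarithm is the best possible rate.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}: Primary 35R30.
Secondary 35B60, 35Q74, 74K20.

\medskip
\noindent\textbf{Keywords}: Inverse problems, anisotropic plates, rigid
inclusion, logarithmic stability, Carleman estimates.
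\end{abstract}

\section{Introduction}

A thin elastic plate contains an unknown rigid inclusion. We bend the plate by
couples acting on its edge, we record the motion of a part of the edge, and we
ask how stably these data locate the inclusion. The dependence is known to be
logarithmic for very smooth inclusions in isotropic plates. Our aim is to
extend this rate to inclusions of class $C^{1,\alpha}$ and to anisotropic
materials.

Let $\Omega\subset\R^2$ be the middle plane of the plate, $D\Subset\Omega$ the
inclusion, $\PP$ the plate tensor and $\widehat M$ the couple field, with
bending and twisting components $\widehat M_n$, $\widehat M_\tau$. The
displacement of the inclusion belongs to the space $\mathcal A$ of affine
functions. Once it has been subtracted, the deflection $w$ solves
\begin{equation}\label{bvp}
\begin{cases}
\LL w:=\dv(\dv(\PP\nabla^2w))=0&\text{in }\Omega\setminus\overline D,\\
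(\PP\nabla^2w)n\cdot n=-\widehat M_n&\text{on }\partial\Omega,\\
\dv(\PP\nabla^2w)\cdot n+((\PP\nabla^2w)n\cdot\tau)_{,s}
 =(\widehat M_\tau)_{,s}&\text{on }\partial\Omega,\\
w=\partial_nw=0&\text{on }\partial D,
\end{cases}
\end{equation}
where $n$ and $\tau$ are the unit normal and tangent. Measurements are taken
on an arc $\Sigma\subset\partial\Omega$, and we put
\[
\EE(v)=\|v\|_{L^2(\Sigma)}+\|\partial_nv\|_{L^2(\Sigma)}.
\]
The subtracted function is in general unknown to the observer, so the question
is the following.

\textit{If the solutions $w_1,w_2$ corresponding to $D_1,D_2$ satisfy
\begin{equation}\label{data}
\min_{g\in\mathcal A}\EE(w_1-w_2-g)\le\epsilon,
\end{equation}
how large can the Hausdorff distance
$d=d_{\mathcal H}(\overline{D_1},\overline{D_2})$ be?}

Morassi, Rosset and Vessella \cite{MRV12} proved a log-log estimate for
$C^{3,1}$ inclusions and $C^{1,1}$ tensors subject to a \emph{dichotomy
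condition}: the characteristic roots of $\LL$ are either everywhere simple or
everywhere double. This condition comes from the three spheres inequality of
\cite{MRV11}. In \cite{MRV19} they obtained
\begin{equation}\label{log}
d\le C|\log\epsilon|^{-\eta}
\end{equation}
for $C^{6,\alpha}$ inclusions in isotropic plates with $C^4$ moduli. Their tool
is the strong unique continuation at the boundary of Alessandrini, Rosset and
Vessella \cite{ARV}, later sharpened to a doubling inequality under the same
hypotheses \cite{MRV20}. To our knowledge these are the best available
stability results; see \cite{MRS} for a recent account and for uniqueness in
nanoplates.

For inclusions of class $C^{1,\alpha}$, with any $\alpha>0$, we prove the
following statements (Theorem \ref{main} and Corollary \ref{four}).
\begin{itemize}
\item[(a)] Estimate \eqref{log} holds for isotropic plates with Lipschitz
moduli, and for homogeneous plates of arbitrary anisotropy.
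\item[(b)] For every strongly convex $C^{1,1}$ tensor, \eqref{log} holds if
$\EE(w_1-w_2)\le\epsilon$, that is, if the displacement of the inclusion is
known. It also holds if \eqref{data} is satisfied for four independent couple
fields.
\item[(c)] For every such tensor, \eqref{data} for one couple field gives a
log-log estimate. The dichotomy condition is thus unnecessary.
\end{itemize}
Statement (a) improves the main theorem of \cite{MRV19}, and reaches the class
of boundaries for which Alessandrini, Beretta, Rosset and Vessella \cite{ABRV}
proved \eqref{log} for conductors, by means of \cite{AE}. Theorem \ref{opt}
shows that only the value of $\eta$ in \eqref{log} can be improved. One case
remains open. We do not know whether \eqref{data} for a single couple field
implies \eqref{log} when the plate is at once inhomogeneous and anisotropic;
see Remark \ref{open}.

The proof of (a) and (c) follows the scheme of \cite{ABRV,MRV12,MRV19}, in
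which continuation from Cauchy data is compared with a lower bound for the
energy. For (a) we prove a finite vanishing rate at $C^{1,\alpha}$ boundaries.
As in \cite{ARV} we use a conformal map and a reflection. However, we reflect
complex potentials of Kolosov--Muskhelishvili or Lekhnitskii type
\cite{Mu,Le}, and we absorb the errors by a weight which is singularly convex
along the boundary and not symmetric across it. First order reductions were
used for interior unique continuation in plane elasticity in \cite{Es}.

For general anisotropy even interior strong unique continuation is not to be
expected \cite{Ali,MRV12}, and (b) is proved without any polynomial vanishing
rate. We play the exponential decay of the energy along the thin region between
the two boundaries, a form of Saint-Venant's principle, against an inequality
of Bernstein--Walsh type. The dichotomy condition is removed by a Carleman
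weight built from the discriminant of the symbol. Weights adapted to the
coefficients are familiar from \cite{KT}, and a qualitative unique continuation
theorem for some planar operators with non-smooth double characteristics is due
to Watanabe \cite{W}.

Section \ref{sec:not} contains the a priori information. In Section
\ref{sec:main} we state the results and deduce the stability estimates from
three propositions on unique continuation, which are proved in Sections
\ref{sec:aniso} and \ref{sec:rate}. Section \ref{sec:opt} deals with
optimality.

\section{Notation}\label{sec:not}

We write $B_r(x)$ for discs, $B_r=B_r(0)$, $B_r^\pm$ for the upper and lower
half discs, and $\Omega_s=\{x\in\Omega:\dist(x,\partial\Omega)>s\}$. A
\emph{cutoff at scale $s$} is a smooth function $\chi$ with $0\le\chi\le1$ and
$|\nabla^j\chi|\le Cs^{-j}$, $j\le4$.

The class $C^{k,\alpha}$ with constants $r_0,M_0$ is understood as in
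\cite{MRV19}. Around each boundary point, in a rectangle of sides $2r_0$ and
$4M_0r_0$, the domain is the epigraph of a function which vanishes at the
centre together with its derivative, and whose dimensionally normalized
$C^{k,\alpha}$ norm is at most $M_0r_0$. Here $M_0\ge\frac12$. We take $r_0$ as
the unit of length.

\subsection{A priori information}

\noindent{\it i) The domains.} $\Omega$ is a domain of class $C^{1,1}$ with
diameter at most $M_1$. Each inclusion $D$ is a simply connected domain of
class $C^{1,\alpha}$, $0<\alpha<1$, with $D\subset\Omega$ and
$\dist(D,\partial\Omega)\ge1$. The set $\Sigma$ is an open arc of a component
$\Gamma$ of $\partial\Omega$. It contains $\partial\Omega\cap B_1(P_0)$ for
some $P_0\in\Gamma$, and $|\Sigma|\le(1-\delta_0)|\Gamma|$, with $\delta_0>0$.

\medskip
\noindent{\it ii) The couple field.} $\widehat M\in L^2(\partial\Omega,\R^2)$
is supported in $\Sigma$, has zero mean, and
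\begin{equation}\label{freq}
\|\widehat M\|_{H^{-1/2}}=1,\qquad\|\widehat M\|_{L^2}\le F.
\end{equation}
The first condition is a normalization. In general $\epsilon$ is to be divided
by $\|\widehat M\|_{H^{-1/2}}$.

\medskip
\noindent{\it iii) The plate tensor.} $\PP(x)$ is a symmetric operator on
symmetric matrices, $\PP A\cdot A\ge\gamma_0|A|^2$ with $\gamma_0>0$, and one
of the following holds.
\begin{itemize}
\item[(I)] $\PP A=B[(1-\nu)A+\nu(\operatorname{tr}A)I]$ and
$\|\PP\|_{C^{0,1}(\overline\Omega)}\le\Lambda_0$.
\item[(H)] $\PP$ is constant.
\item[(A)] $\|\PP\|_{C^{1,1}(\overline\Omega)}\le\Lambda_0$.
\end{itemize}
Of course (H) is a special case of (A). We extend $\PP$, within its class, to a
fixed neighbourhood of $\overline\Omega$.

The \emph{a priori data} are $\alpha,M_0,M_1,\delta_0,F,\gamma_0,\Lambda_0$
and, in case (H), the tensor itself. The letters $C$ and $c$ denote large and
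small positive constants, which depend only on these data unless otherwise
stated, and may vary from one occurrence to the next.

\subsection{Standard estimates}

We extend $w$ by zero in $D$. Then $\|w\|_{H^2(\Omega)}\le C$ and
\begin{equation}\label{weak}
\int_\Omega\PP\nabla^2w\cdot\nabla^2\varphi
=\int_{\partial\Omega}m\cdot\nabla\varphi,\qquad
m=\widehat M_\tau\tau-\widehat M_nn,
\end{equation}
for all $\varphi\in H^2(\Omega)$ which are affine on $D$. The field $m$ is
$\widehat M$ rotated by a right angle.

Solutions of $\LL v=0$ belong to $H^3_{loc}$, and to $H^4_{loc}$ in case (A),
with scale invariant interior estimates. If $B_{2R}(x)\subset\Omega$, whether
or not this disc meets $D$, the Caccioppoli and Sobolev inequalities give
\begin{equation}\label{cacc}
\MM(x,R)+R\|\nabla^2w\|_{L^2(B_R(x))}\le CR^{-1}\|w\|_{L^2(B_{2R}(x))},
\end{equation}
where $\MM(x,R)=\sup_{B_R(x)}|w|$. By the Caccioppoli and Sobolev--Poincar\'e
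inequalities and Gehring's lemma \cite[Ch.~V]{Gi}, $\nabla^2w$ is bounded in
$L^q(\Omega_{1/4})$ for some $q>2$. Hence, with $\mu=1-2/q$,
\begin{equation}\label{meyers}
\|w\|_{C^{1,\mu}(\Omega_{1/4})}\le C,\qquad
\|\nabla^2w\|_{L^2(S)}\le C|S|^{\mu/2}\quad\text{for }S\subset\Omega_{1/4}.
\end{equation}
The difference $w_1-w_2$ satisfies homogeneous natural conditions on
$\partial\Omega$, so for it \eqref{meyers} holds in all of $\Omega$.

Finally, we use the Kellogg--Warschawski theorem \cite[Ch.~3]{Po}. For
$P\in\partial D$ there is a bi-Lipschitz conformal map $\omega$ of $B_1^+$ onto
a one-sided neighbourhood of $P$ in $\Omega\setminus\overline D$, with
$\omega(0)=P$, $\omega((-1,1))\subset\partial D$ and
\begin{equation}\label{conf}
|\omega'|\ge c,\qquad\|\omega'\|_{C^{0,\alpha}}\le C,\qquad
|\omega''(x+iy)|\le Cy^{\alpha-1}.
\end{equation}
The constants are uniform, by the Schauder estimate and the Hopf lemma for the
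Green function of the exterior of $D$.

\section{Statement and proof of the main result}\label{sec:main}

\begin{theo}[Stability result]\label{main}
Let $\Omega$, $\Sigma$, $D_1$, $D_2$, $\widehat M$, $\PP$ satisfy the a priori
information, let $w_i$ solve \eqref{bvp} for $D=D_i$, and let
$0<\epsilon<e^{-1}$. There are $C,\eta>0$, depending only on the a priori data,
with the following properties.
\begin{itemize}
\item[(a)] In cases {\rm(I)} and {\rm(H)}, \eqref{data} implies
$d\le C|\log\epsilon|^{-\eta}$.
\item[(b)] In case {\rm(A)}, $\EE(w_1-w_2)\le\epsilon$ implies
$d\le C|\log\epsilon|^{-\eta}$.
\item[(c)] In case {\rm(A)}, \eqref{data} implies
$d\le C(\log|\log\epsilon|)^{-\eta}$.
\end{itemize}
\end{theo}

\begin{cor}[Four measurements]\label{four}
Assume {\rm(A)}. Let $\widehat M^1,\dots,\widehat M^4$ be supported in $\Sigma$
with zero mean, and suppose that $\sum b_j\widehat M^j$ has $H^{-1/2}$ norm at
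least $1/F$ and $L^2$ norm at most $F$ for all unit vectors $b\in\R^4$. If
\eqref{data} holds for each $\widehat M^j$, then \eqref{log} holds.
\end{cor}

\begin{proof}
Let $g^j$ be the minimizers in \eqref{data}. Since $\dim\mathcal A=3$, there is
a unit vector $b$ with $\sum b_jg^j=0$. Apply (b) to $\sum b_j\widehat M^j$.
\end{proof}

\begin{theo}[Optimality]\label{opt}
Let $\Omega$ be a disc, let $\PP$ be constant and isotropic, and fix finitely
many admissible couple fields. For every integer $k\ge2$ there are
$\epsilon_n\to0$ and pairs of inclusions, uniformly of class $C^k$, such that
$\EE(w_1-w_2)\le\epsilon_n$ for each couple field, while
$d\ge c|\log\epsilon_n|^{-2k}$, with $c>0$ independent of $n$.
\end{theo}

We now collect the ingredients of Theorem \ref{main}. Propositions \ref{prop},
\ref{rate} and \ref{bdry} are proved in the next two sections.

\begin{prop}[Propagation of Smallness at the Interior]\label{prop}
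Assume {\rm(I)} or {\rm(A)}. Let $\LL v=0$ and $|v|\le E$ in an open set $\OO$,
and put $\varrho=\dist(\cdot,\partial\OO)$. Suppose that $|v|\le\lambda\le E$
in $B_{\kappa\varrho(x)}(x)$, where $0<\kappa\le1$. If $y$ is joined to $x$ by
a curve in $\OO$ with $\int ds/\varrho\le\ell$, then
\[
|v(y)|\le CE(\lambda/E)^\vartheta,\qquad\vartheta=c\,\kappa^Ce^{-C\ell}.
\]
\end{prop}

We shall use the following consequence. Let $v\in H^2(B_R(x))$, $R\le1$,
satisfy $|v|\le E$ and vanish on a disc of radius $cR$. Suppose that
$|\int\PP\nabla^2v\cdot\nabla^2\varphi|\le\lambda\|\nabla^2\varphi\|_{L^2}$ for
all $\varphi\in H^2_0(B_R(x))$. Then, for some $\vartheta\ge c$,
\begin{equation}\label{source}
|v|\le C\lambda^\vartheta(E+\lambda)^{1-\vartheta}\quad\text{in }B_{R/2}(x).
\end{equation}
Indeed, the solution $z\in H^2_0(B_R(x))$ of $\LL z=\LL v$ satisfies
$|z|\le C\lambda$, and the proposition applies to $v-z$.

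The next lemma is a global form of \cite[Proposition 3.6]{ABRV}.

\begin{lem}[Relative Graphs]\label{graphs}
There are $d_0,t_0\ge c$ with the following property. If $d\le d_0$, there is a
smooth closed curve whose normal coordinates $(\theta,t)$, $|t|<t_0$, are
uniformly smooth, such that $D_i=\{t<f_i(\theta)\}$ in this tube, and $D_1=D_2$
outside it. Moreover $|f_i|\le t_0/2$, $\|f_i\|_{C^{1,\alpha}}\le C$, and
$h=f_2-f_1$ satisfies
\begin{equation}\label{slope}
d\le\max|h|\le Cd,\qquad|h'|\le Cd^{\alpha/(1+\alpha)}.
\end{equation}
\end{lem}

\begin{proof}
Mollify the arclength parametrization of $\partial D_1$ at a small fixed scale
$t_0$. Position and tangent change by at most $Ct_0^{1+\alpha}$ and
$Ct_0^\alpha$, and the curvature is at most $Ct_0^{\alpha-1}$. So normal
coordinates exist for $|t|<t_0$. By the cone property, each of the two
boundaries lies within $Cd$ of the other. In a disc of radius $4t_0$ centred on
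$\partial D_1$, each $D_i$ is within $Ct_0^{1+\alpha}$ of a half plane, and its
normal varies by at most $Ct_0^\alpha$. If $d\le t_0^{1+\alpha}$, the normals
of the two half planes differ by at most $Ct_0^\alpha$. Hence each normal
segment crosses each $\partial D_i$ once, almost orthogonally. This gives the
$f_i$ and the first part of \eqref{slope}. The second part follows by
interpolation.
\end{proof}

Put $\delta_i=\dist(\cdot,D_i)$ and $\delta=\min\{\delta_1,\delta_2\}$.

\begin{prop}[Continuation from Cauchy Data]\label{cauchy}
Let $g\in\mathcal A$, $u=w_1-w_2-g$ and $\EE(u)\le\epsilon$, with $\epsilon$
small. Then
\begin{equation}\label{energy}
\int_{D_2}|\nabla^2w_1|^2+\int_{D_1}|\nabla^2w_2|^2
\le C(\log|\log\epsilon|)^{-c}.
\end{equation}
If $d\le d_0$, the right hand side can be replaced by $C|\log\epsilon|^{-c}$,
and
\begin{equation}\label{usmall}
|u|+|\nabla u|\le Cs^{-1}\epsilon^{cs^C}\quad\text{on }
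\{s\le\delta\le\tfrac12\}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: smallness of $u$.} Since $\EE$ is a norm on $\mathcal A$, $g$ is
bounded, and so $u$ is bounded in $C^{1,\mu}(\overline\Omega)$. By
interpolation, $|u|+|\nabla u|\le C\epsilon^c$ on $\Sigma$. Let $\chi$ be a
cutoff at scale $s$, equal to $1$ on $\Omega_{2s}$ and to $0$ outside
$\Omega_s$, and let $B'=B_c(P_0)$. The Poincar\'e inequality across the layer
and \eqref{meyers} give
\[
\|\nabla^2((1-\chi)u)\|_{L^2(B'\cap\Omega)}\le C(s^{\mu/2}+s^{-2}\epsilon^c).
\]
We choose for $s$ a small power of $\epsilon$. As
$\int_\Omega\PP\nabla^2u\cdot\nabla^2\varphi=0$ for $\varphi\in H^2_0(B')$,
\eqref{source} applies to $\chi u$. Thus $|u|\le C\epsilon^c$ on a fixed disc
near $P_0$.

For small $s$, let $G_s$ be the component of $\{x\in\Omega:\delta>s\}$ adjacent
to $\Gamma$, and let $\beta(s)$ be the supremum of $|u|+|\nabla u|$ on
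$G_s\cap\{\delta\le\frac12\}$. A point of this set is joined to the fixed disc,
within $\Omega_c\cap\{\delta>s/2\}$, by a path of length at most $C/s$ along a
grid of mesh $cs$. Proposition \ref{prop} and interior estimates give
$\beta(s)\le Cs^{-1}\epsilon^{\exp(-C/s^2)}$. If $d\le d_0$, we can instead
leave the tube along a normal segment. Then $\ell\le C\log(1/s)$, which gives
\eqref{usmall}.

\emph{Step 2: if $\beta(s)\le s^2$, then
$\int_{D_2}|\nabla^2w_1|^2\le Cs^c$.} Let $\chi$ be a cutoff at scale $t$ which
vanishes near $\Gamma$, equals $1$ on $D_2$ and is constant on $D_1$. Let
$\nabla\chi$ be supported in $S\subset\{0<\delta\le2t\}$, and let
$g_0\in\mathcal A$. Testing \eqref{weak} with $\chi(w_1-g_0)$ and using
\eqref{meyers}, we get
\[
\int_{D_2}|\nabla^2w_1|^2\le Ct^{\mu/2}H,\qquad
H=\big\|t^{-1}|\nabla(w_1-g_0)|+t^{-2}|w_1-g_0|\big\|_{L^2(S)}.
\]
It suffices to arrange $H\le C$ and $t\le s^c$. By the Poincar\'e inequality,
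the corresponding norm of $w_i$ on $\{\delta_i\le2t\}$ is bounded. Let $\chi_t$
be a cutoff at scale $t$, equal to $1$ outside $G_t$ and to $0$ on
$G_t\cap\{\delta\ge2t\}$. There are three cases.

i) Some point of $G_s$ has $\delta_1,\delta_2\le4s$. Evaluating $g=w_1-w_2-u$
and its gradient there, we find $\|g\|_{C^1(\Omega)}\le Cs^\mu$. Take
$t=s^{\mu/2}$, $\chi=\chi_t$, $g_0=0$. Where $\delta_1>2t$ we write
$w_1=w_2+g+u$, and $H\le C$ follows.

ii) No point of $G_s$ has $\delta_2\le2s$. Take $t=s$, $\chi=\chi_s$, $g_0=0$.
Then $S\subset\{\delta_1\le2s\}$.

iii) Neither case occurs. The shell $Z=\{s<\delta_2\le2s\}$ is connected and
meets $G_s$. On $Z\cap\overline{G_s}$ we have $\delta_1\ge4s$, so $Z\cap G_s$
is open and closed in $Z$. Hence $Z\subset G_s$. Take $t=s$, $g_0=g$, and
$\chi$ equal to $1$ for $\delta_2\le s$ and to $0$ for $\delta_2\ge2s$. It is
constant on the connected set $D_1$, and $w_1-g=w_2+u$ on $S$.

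This proves Step 2, and the same holds with the indices exchanged. We conclude
by taking $s=C(\log|\log\epsilon|)^{-1/2}$ in general, and
$s=|\log\epsilon|^{-c}$ when $d\le d_0$.
\end{proof}

\begin{prop}[Lower Bound at the Interior]\label{lower}
If $B_r(x)\subset\Omega\setminus\overline D$ and $r\le1$, then
$\|\nabla^2w\|_{L^2(B_r(x))}\ge\exp(-Cr^{-C})$.
\end{prop}

\begin{proof}
By \eqref{freq} and interpolation, $\|m\|_{H^{-1}}\ge c$. So there is
$\psi\in H^1(\Gamma,\R^2)$ with norm at most $C$ and
$\int_\Gamma m\cdot\psi\ge c$. Modifying $\psi$ on $\Gamma\setminus\Sigma$, we
may assume that $\int_\Gamma\psi\cdot\tau=0$. Since
$H^1(\Gamma)\subset W^{2/3,3}(\Gamma)$, the trace theorem
\cite[Section 1.5.1]{Gr} gives $\varphi$, bounded in $W^{2,3}(\Omega)$ and
vanishing in $\Omega_{1/2}$, with $\nabla\varphi=\psi$ on $\Gamma$. By
\eqref{weak},
\[
c\le C\|\nabla^2w\|_{L^{3/2}(\Omega\setminus\Omega_{1/2})}
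\le C\|\nabla^2w\|_{L^2(\Omega_s\setminus\Omega_{1/2})}+Cs^{1/6}.
\]
Fix $s$ so small that the last term is absorbed. Let
$\lambda=\|\nabla^2w\|_{L^2(B_r(x))}$, and choose $g\in\mathcal A$ with
$|w-g|\le C\lambda$ in $B_r(x)$. Then $|w-g|\le C/r$ in $\Omega$. We apply
Proposition \ref{prop} to $w-g$ in $\Omega\setminus\overline D$, where we can
take $\kappa\ge cr$ and $\ell\le C\log(2/r)$. With interior estimates, this
gives $c\le Cr^{-1}\lambda^{cr^C}$.
\end{proof}

\begin{prop}[Finite Vanishing Rate at the Boundary]\label{rate}
In cases {\rm(I)} and {\rm(H)},
\[
\|\nabla^2w\|_{L^2(B_r(P))}\ge cr^C\qquad\text{for all }P\in\partial D,\
0<r\le1.
\]
\end{prop}

\begin{prop}[Three Spheres Inequality at the Boundary]\label{bdry}
Assume {\rm(A)} and let $0<\kappa<1$. There are $C,\Lambda>1$ and
$R_0,\vartheta\in(0,1)$, depending also on $\kappa$, such that
\[
\MM(x,R)\le C\MM(y,\kappa R)^\vartheta\MM(x,\Lambda R)^{1-\vartheta}
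\]
whenever $\dist(x,D)\le\frac14$, $R\le R_0$ and
$B_{\kappa R}(y)\subset B_R(x)\setminus\overline D$.
\end{prop}

In case (A) the following lemma replaces Proposition \ref{rate}.

\begin{lem}\label{bern}
Assume {\rm(A)} and fix $\kappa,\vartheta'\in(0,1)$. There are $C_*$ and $C$,
depending also on $\kappa,\vartheta'$, with the following property. Let
$\dist(x,D)\le\frac14$, $N\ge2$, $\lambda\ge e^{-N}$, $L\le R_0$ and
$\sigma=LN^{-C_*}$. Suppose that, for each $R\in[\sigma,L]$, the set
$B_R(x)\setminus\overline D$ contains a disc of radius $\kappa R$ on which
\[
|w|\le\lambda^{\vartheta'}(\lambda+\MM(x,R))^{1-\vartheta'}.
\]
Then $\MM(x,\sigma)\le C\lambda$.
\end{lem}

\begin{proof}
Put $f(R)=\log(1+\MM(x,R)/\lambda)$, so that $f\le CN$. Proposition \ref{bdry}
gives $f(R)\le C+(1-\vartheta\vartheta')f(\Lambda R)$ for $R\in[\sigma,L]$. By
iteration, $f(\sigma)\le C+C(\sigma/L)^cN$, which is bounded if $C_*\ge1/c$.
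\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $d>0$ and that $\epsilon$ is small. By the cone property,
one of the sets $D_2\setminus\overline{D_1}$, $D_1\setminus\overline{D_2}$
contains a disc of radius $cd$. By \eqref{energy} and Proposition \ref{lower},
$d\to0$ uniformly as $\epsilon\to0$. Hence we may assume that $d$ is as small
as we need, and use Lemma \ref{graphs}. The second part of Proposition
\ref{cauchy} and Proposition \ref{lower} now give
$\exp(-Cd^{-C})\le C|\log\epsilon|^{-c}$, which is (c).

Let $P_i(\theta)$ be the point with coordinates $(\theta,f_i(\theta))$.
Exchanging the indices if necessary, we have $h(\theta_0)\ge d$ for some
$\theta_0$, so that $B_{cd}(P_1(\theta_0))\subset D_2$. In cases (I) and (H),
Propositions \ref{rate} and \ref{cauchy} give $cd^C\le C|\log\epsilon|^{-c}$,
which is (a).

We turn to (b), where $u=w_1-w_2$. By Proposition \ref{lower} and \eqref{cacc},
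there is $C_1\ge1$ such that, with $N=d^{-C_1}$, we have $|w_1|\ge e^{-N}$ at
some point of $B_{cd}(P_1(\theta_0))$. Put
\[
\sigma=cdN^{-C_*},\qquad\rho=\sigma^2,\qquad
T=\lfloor cd^{-\alpha/(1+\alpha)}\rfloor .
\]
Let $I$ be the component of $\{h>\rho\}$ containing $\theta_0$. It has length
at least $cd$, and it may be the whole curve. For $j\ge1$ define
\[
I_j=\{\theta:\dist(\theta,I)<j\rho\},\qquad
A_j=\{\theta\in I_j,\ f_1<t<f_2\}.
\]
Let $A=\{\theta\in I,\ f_1<t<f_2\}$ and $\lambda=\sup_A|w_1|\ge e^{-N}$. By
\eqref{slope},
\begin{equation}\label{thin}
\rho/2\le h\le2\rho\quad\text{on }I_{T+2}\setminus I.
\end{equation}
Let $s=d^{C_2}$, where $C_2$ is large and will be fixed last. Below, $K$
denotes quantities bounded by $d^{-C}$, with $C$ independent of $C_2$. We shall
show that the inequality
\begin{equation}\label{absurd}
|u|+|\nabla u|\le s^2e^{-N}\quad\text{on }\{s\le\delta\le\tfrac12\}
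\end{equation}
is impossible. By \eqref{usmall} it then follows that
$Cs^{-1}\epsilon^{cs^C}\ge s^2e^{-N}$. Thus $|\log\epsilon|\le d^{-C}$, which
is (b).

\emph{Step 1: $|w_1|\le K\lambda$ on $A_{T+2}$.} Let $x=P_1(\theta_1)$, where
$\theta_1$ is an endpoint of $I$, and let $\sigma\le R\le cd$. Choose a disc
$B'\subset B_R(x)$ of radius $cR$, centred on $\partial D_1$, such that
$\theta\in I$ on the concentric disc of double radius. Let $\chi$ be a cutoff
at scale $\rho$, equal to $0$ for $t\le f_1+\rho/3$ and to $1$ for
$t\ge f_1+2\rho/3$. For $\varphi\in H^2_0(B')$,
\[
\int\PP\nabla^2(\chi w_1)\cdot\nabla^2\varphi
=\int\big(\PP\nabla^2(\chi w_1)\cdot\nabla^2\varphi
-\PP\nabla^2w_1\cdot\nabla^2(\chi\varphi)\big).
\]
The last integrand is supported in $\operatorname{supp}\nabla\chi$, and a
$c\rho$-neighbourhood of this part of $B'$ lies in $A$. So the integral is at
most $K\lambda\|\nabla^2\varphi\|_{L^2}$ in modulus. Since $\chi w_1=0$ in
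$D_1$, \eqref{source} shows that Lemma \ref{bern} applies to $w_1$, with
$K\lambda$ in place of $\lambda$. Thus $|w_1|\le K\lambda$ in $B_\sigma(x)$. As
$T\rho\ll\sigma$, the discs at the two endpoints cover $A_{T+2}\setminus A$.

\emph{Step 2: bounds across $\partial D_2$.} Let $x=P_2(\theta)$ with
$\theta\in I_{T+1}$. For $R\le c\rho$, the set $B_R(x)\cap A_{T+2}$ contains a
disc of radius $cR$. Lemma \ref{bern} gives
\[
|w_1|\le K\lambda\quad\text{in }B_{\sigma_1}(x),\qquad\sigma_1=c\rho N^{-C_*}.
\]
Put $\sigma_2=\sigma_1N^{-C_*}$, so that $s\ll\sigma_2$ for $C_2$ large. For
$\sigma_2\le R\le\sigma_1$, $B_R(x)$ contains a disc of radius $cR$ where
$\delta\ge s$. On this disc $|w_2|\le K\lambda$, by \eqref{absurd}. Applying
the lemma to $w_2$, we get $|w_2|\le K\lambda$ in $B_{\sigma_2}(x)$.

\emph{Step 3: decay of the energy.} Put $E_j=\int_{A_j}|\nabla^2w_1|^2$. By
Steps 1 and 2 and \eqref{cacc}, $E_T\le K\lambda^2$. For $1\le j<T$ let
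$\zeta=\xi_j(\theta)\chi$. Here $\xi_j$ is a cutoff at scale $\rho$, equal to
$1$ on $I_j$ and supported in $I_{j+1}$. The cutoff $\chi$, at scale $s$,
equals $1$ for $\delta_2\le s$ and $0$ for $\delta_2\ge2s$. Testing
\eqref{weak} with $\zeta w_1$ gives
\[
E_j\le C\int_{(A_{j+1}\setminus A_j)\cup S}|\nabla^2w_1|\,Y,\qquad
Y=|\nabla\zeta||\nabla w_1|+|\nabla^2\zeta||w_1|,
\]
where $S=\{\theta\in I_T,\ 0<\delta_2<2s\}$.

By \eqref{thin} and the Poincar\'e inequality on normal segments, the integral
over $A_{j+1}\setminus A_j$ is at most $C(E_{j+1}-E_j)$. On $S$, Step 2 and
interior estimates give $\|\nabla^2w_1\|_{L^4(S)}\le K\lambda$, hence
$\|\nabla^2w_1\|_{L^2(S)}\le K\lambda s^{1/4}$. We also have
$\|Y\|_{L^2(S)}\le K\lambda$. Indeed, where $\delta_2\le s$ the derivatives of
$\zeta$ are bounded by $K$. Where $\delta_2\ge s$ we write $w_1=w_2+u$, and use
\eqref{absurd} for $u$. For $w_2$ we use the Poincar\'e inequality across the
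layer, \eqref{cacc} and Step 2. Therefore
\[
E_j\le C(E_{j+1}-E_j)+K\lambda^2s^{1/4},
\]
and iteration yields $E_1\le K\lambda^2(e^{-cT}+s^{1/4})$.

On the other hand, $w_1$ and $\nabla w_1$ vanish on $\partial D_1$, and $A_1$
has the cone property at scale $\rho$. The Poincar\'e and Sobolev inequalities
give $\lambda^2\le KE_1$. Hence $1\le K(e^{-cT}+s^{1/4})$. This is false if
$C_2$ is large and $d$ is small, because $T$ is of the order of a negative
power of $d$.
\end{proof}

\begin{rem}\label{open}
The hypothesis $g=0$ enters in Steps 2 and 3. If $g\ne0$, the deflection $w_1$
passes from $0$ to $g$ across the thin region $A$, and this is a source of
energy. We have no bound for $g$ in terms of the local size $\lambda$ strong
enough to neglect it. For this reason (c) is weaker than (a) and (b).
\end{rem}

\section{Unique continuation for general anisotropy}\label{sec:aniso}

From now on $\tau$ denotes a large parameter. Let
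$L_z=\partial_2-z\partial_1$, with $z$ in a compact set $\mathcal K$ of the
upper half plane, and let $\varphi$ be a real weight. For compactly supported
$v$,
\begin{gather}
2\int(L_z\overline{L_z}\varphi)|v|^2e^{2\varphi}
\le\|e^\varphi L_zv\|_{L^2}^2,\label{first}\\
\|e^\varphi\nabla v\|_{L^2}\le C\|e^\varphi L_zv\|_{L^2}
+C\|e^\varphi|\nabla\varphi|v\|_{L^2}.\label{grad}
\end{gather}
The first inequality holds because $A=e^\varphi L_ze^{-\varphi}$ satisfies
$[A^*,A]=2L_z\overline{L_z}\varphi$. The second is Plancherel's theorem for
$e^\varphi v$. By mollification, both are valid for $v\in H^1$ and
$\varphi\in C^1\cap W^{2,1}$. Note that $L_z\overline{L_z}$ is a real elliptic
operator.

In this section we assume (A). The symbol of $\LL$, evaluated at $(1,z)$, has
two roots $z_\pm=\lambda\pm\sqrt a$ in a fixed compact set $\mathcal K$ as
above, and the other two are their conjugates. The roots need not be Lipschitz.
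However, $z_++z_-$ and $z_+^2+z_-^2$ are contour integrals depending
analytically on the coefficients, so $\lambda,a\in C^{1,1}$. Put
\[
L=\partial_2-\lambda\partial_1,\qquad
Q=\partial_2^2-2\lambda\partial_1\partial_2+(\lambda^2-a)\partial_1^2.
\]
We dilate a disc of radius $4R$ to $B_4$. The first and second derivatives of
$\PP,\lambda,a$ are then bounded by $\varepsilon^2$, where
$\varepsilon=C\sqrt R$, and
\begin{equation}\label{factor}
|Q\overline Qu|\le C|\LL u|+C\varepsilon^2(|\nabla^3u|+|\nabla^2u|).
\end{equation}

\begin{prop}[Carleman Estimate]\label{carl}
Let $C_0\ge1$, let $\delta$ be a function on $B_4$ with $|\nabla\delta|\le C_0$,
and let $\OO\subset B_2$ be open. Suppose that $\phi,\delta\in C^2(\OO)$ and
that, in $\OO$ and for all $z\in\mathcal K$,
\[
0<\delta\le1,\quad|\nabla\phi|\le C_0,\quad
L_z\overline{L_z}\phi\ge C_0^{-1},\quad
L_z\overline{L_z}(-\log\delta)\ge C_0^{-1}\delta^{-2}-C_0.
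\]
There are $n,C,\varepsilon_0$, depending only on $C_0$ and the a priori data,
with the following property. For $\varepsilon\le\varepsilon_0$ and
$\tau\ge\tau_0(\varepsilon)$ there is $\psi\in C^{1,1}(B_3)$ such that
$|\psi|+|\nabla\psi|+\tau^{-1}|\nabla^2\psi|\le C\sqrt\varepsilon$ and
\[
\|\delta^{-n-4}e^{\tau(\phi+\psi)}u\|_{L^2}
\le C\|\delta^{-n}e^{\tau(\phi+\psi)}\LL u\|_{L^2}
\]
for all real $u\in H^4$ compactly supported in $\OO\cap\{\delta\ge n/\tau\}$.
\end{prop}

\begin{proof}
The constants $C,c$ below are independent of $n$, $\varepsilon$ and $\tau$.

\emph{Step 1: the weight.} Put $\tilde a=\varepsilon^{-2}a$ and
$\mathfrak m=|\nabla\tilde a|(|\tilde a|+\tau^{-2})^{-1/2}$. We construct
$\psi$, with the stated bounds, so that
\begin{equation}\label{psi}
L_z\overline{L_z}\psi\ge\sqrt\varepsilon\,(c\,\mathfrak m-C).
\end{equation}
If $|\tilde a|\ge1$ throughout $B_4$, then $\mathfrak m\le1$ and we take
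$\psi=0$. Otherwise $|\tilde a|\le9$. The function
$(|\nabla\tilde a|^2+|\tilde a|+\tau^{-2})^{1/2}$ is Lipschitz with an absolute
constant. By Whitney's regularization, it is comparable in $B_3$ to a smooth
function $\varrho$ with $|\nabla\varrho|+\varrho|\nabla^2\varrho|\le C$. Define
\[
\psi=\sqrt\varepsilon\,\varrho^{-1}H(\tilde a),\qquad
H(\zeta)=(|\zeta|^2+\tau^{-4})^{3/4},\quad\zeta\in\mathbb C=\R^2.
\]
At $\zeta=\tilde a$ we have $H\le C\varrho^3$ and $|H'|\le C\varrho$, and the
Hessian $H''$ is comparable to $(|\tilde a|+\tau^{-2})^{-1/2}$ times the
identity. Also $|\nabla\tilde a|\le C\varrho$. It follows that
\[
\varepsilon^{-1/2}\nabla^2\psi
=\varrho^{-1}H''(\nabla\tilde a,\nabla\tilde a)+O(1),
\]
and that $\psi$ satisfies the stated bounds. Where $\mathfrak m\ge1$ we have
$\varrho\le C|\nabla\tilde a|$, and \eqref{psi} follows. Where $\mathfrak m<1$
it follows from the convexity of $H$.

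\emph{Step 2: the local scale.} Let $r_*(x)$ be the largest
$t\le(\tau\varepsilon)^{-1/2}$ such that
\begin{equation}\label{scale}
\tau t^2|\nabla a(x)|\le|a(x)|^{1/2}+(\tau t)^{-1}.
\end{equation}
Then $\tau^{-2/3}\le r_*\le1$. Either $r_*=(\tau\varepsilon)^{-1/2}$ or
equality holds in \eqref{scale}. In both cases
\begin{equation}\label{rlow}
r_*^{-2}\le\tau\varepsilon(1+\mathfrak m).
\end{equation}
Let $t\le r_*(x)$, let $b$ be the right hand side of \eqref{scale}, and let
$|y-x|\le\kappa t$, $\kappa\le1$. Since $\tau\varepsilon t^2\le1$, Taylor's
formula gives
\begin{equation}\label{osc}
\begin{gathered}
|\lambda(y)-\lambda(x)|\le(\tau t)^{-1},\qquad
\tau t^2|\nabla a(y)-\nabla a(x)|\le\kappa b,\\
|a(y)-a(x)|\le2\kappa b(\tau t)^{-1}\le2\kappa b^2.
\end{gathered}
\end{equation}
Take $t=r_*(x)$ and $\kappa$ small. When $x$ is replaced by $y$, both sides of
\eqref{scale} change by at most $2\sqrt\kappa\,b$. Hence
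$\frac12r_*(x)\le r_*(y)\le2r_*(x)$. Therefore $r=\min\{r_*,\delta\}$ is slowly
varying, and from now on we put $b=|a|^{1/2}+(\tau r)^{-1}$.

Let $\varphi=\tau(\phi+\psi)-k\log\delta$ with $k=n$ or $k=n+2$, and write
$\|v\|=\|e^\varphi v\|_{L^2}$. Let $T=\sqrt n$, let $\varepsilon\le n^{-2}$ be
small and $\tau$ large. On $\OO\cap\{\delta\ge n/\tau\}$, \eqref{psi} and
\eqref{rlow} give
\begin{equation}\label{hyp}
|\nabla\varphi|\le C\tau,\qquad
L_z\overline{L_z}\varphi\ge c\tau+cT^2r^{-2},\qquad\tau r\ge T,\qquad b\le C.
\end{equation}

\emph{Step 3: an estimate for $Q$.} Let $v\in H^2$ have compact support in this
set, and put
\[
\mathcal N(v)=r^{-2}|v|+r^{-1}|Lv|+r^{-1}b|\nabla v|.
\]
Cover the support by discs $B_{cr(x_j)}(x_j)$ centred in it, with bounded
overlap. Let $\chi_j$ be a subordinate partition of unity by cutoffs at scale
$r(x_j)$; see \cite[Section 1.4]{H}. Fix $j$ and put $v_j=\chi_jv$. An index
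$j$ on any other symbol means that its coefficients are frozen at $x_j$. Thus
$Q_j=L_+L_-$, with $L_\pm=L_j\mp\sqrt{a_j}\,\partial_1$. Let $X=\|Q_jv_j\|$. By
\eqref{first} and \eqref{hyp},
\[
\|L_\pm v_j\|\le CT^{-1}r_jX,\qquad\|v_j\|\le CT^{-2}r_j^2X.
\]
The sum and the difference of $L_\pm v_j$ control $L_jv_j$ and
$|a_j|^{1/2}\nabla v_j$. Moreover, \eqref{grad} gives
$\|\nabla v_j\|\le CT^{-2}\tau r_j^2X$. Hence
\[
\|L_jv_j\|+b_j\|\nabla v_j\|\le CT^{-1}r_jX.
\]
Applying \eqref{grad} to $L_\pm v_j$ and then to $\nabla v_j$, we obtain
\[
\|\nabla L_jv_j\|+b_j\|\nabla^2v_j\|\le CT^{-1}\tau r_jX.
\]
Now
\[
Q-Q_j=-2(\lambda-\lambda_j)\partial_1L_j
+\big((\lambda-\lambda_j)^2-(a-a_j)\big)\partial_1^2 .
\]
By \eqref{osc}, $\|(Q-Q_j)v_j\|\le CT^{-1}X$. So $X\le2\|Qv_j\|$ if $n$ is
large. Using \eqref{osc} again, we get $T\|\mathcal N(v_j)\|\le C\|Qv_j\|$.
Since
\[
Qv_j-\chi_jQv=2(L\chi_j)Lv-2a\,\partial_1\chi_j\,\partial_1v+(Q\chi_j)v
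\]
is bounded by $C\mathcal N(v)$, summation of the squares gives
$T\|\mathcal N(v)\|\le C\|Qv\|+C\|\mathcal N(v)\|$. We fix $n$ so large that
the last term is absorbed. As $r\le\delta$ and
$b/r\ge(\tau r^2)^{-1}\ge\varepsilon$, we conclude that
\begin{equation}\label{second}
\|\delta^{-2}v\|+\varepsilon\|\nabla v\|\le C\|Qv\|.
\end{equation}
By conjugation, the same holds for $\overline Q$.

\emph{Step 4: conclusion.} Take $k=n$. The symbols of $Q$ and $\overline Q$
have resultant bounded away from zero, and $u$ is real. Therefore
$|\nabla^3u|\le C|\nabla\overline Qu|+C|\nabla^2u|$. Also
$\|\nabla^2u\|\le C\tau^{-1/2}\|\nabla^3u\|$, by \eqref{first}. So
\eqref{second} gives $\varepsilon\|\nabla^3u\|\le C\|Q\overline Qu\|$. For
small $\varepsilon$, \eqref{factor} then yields
$\|Q\overline Qu\|\le C\|\LL u\|$. Finally, \eqref{second} with $k=n+2$ and
with $k=n$ gives
\[
\|\delta^{-4}u\|\le C\|\delta^{-2}\overline Qu\|\le C\|Q\overline Qu\|.\qedhere
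\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop} in case {\rm(A)}]
Take $\OO=\{\frac18<|x|<2\}$, $\delta\equiv1$ and $\phi=|x|^{-\beta}$. The
hypotheses of Proposition \ref{carl} hold for large $\beta$. Fix $\varepsilon$
small, and multiply a solution $v$ by a cutoff equal to $1$ on
$\{\frac14\le|x|\le\frac32\}$. With interior estimates we obtain
\[
\|v\|_{L^2(B_1)}\le Ce^{C\tau}\|v\|_{L^2(B_{1/2})}+Ce^{-c\tau}\|v\|_{L^2(B_4)},
\qquad\tau\ge\tau_0 .
\]
Optimization in $\tau$ gives
$\sup_{B_{3/4}}|v|\le C(\sup_{B_{1/2}}|v|)^\vartheta
(\sup_{B_4}|v|)^{1-\vartheta}$.
In the original variables this holds at all sufficiently small scales. We
iterate it $C\log(2/\kappa)$ times on discs centred at $x$, and then
$C(1+\ell)$ times along the curve, on discs of radius comparable to the
distance from the boundary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bdry}]
Let $P\in\partial D$. Move $P$ to the origin, with the exterior of $D$ on the
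side of $e_2$, and dilate as above. Let $\delta$ be a multiple of
$\operatorname{Im}\omega^{-1}$, extended by zero in $D$. By \eqref{conf} we can
normalize this harmonic function so that, in $B_4\setminus\overline D$,
\[
|\nabla\delta-e_2|\le CR^\alpha,\qquad
|\nabla^j\delta|\le CR^\alpha\delta^{1+\alpha-j}\quad(2\le j\le4).
\]
For a small number $\kappa_0$, to be fixed, take
\[
\OO=B_2\cap\{|x_1|<1,\ 0<\delta<\kappa_0/10\},\qquad
\phi=\delta+\delta^{1+\alpha}-\kappa_0x_1^2.
\]
Proposition \ref{carl} applies, with $C_0$ independent of $\kappa_0$ and of
small $R$. Given $\kappa_0$, we take $R$ so small that
$|\psi|+|\nabla\psi|+\tau^{-1}|\nabla^2\psi|\le\kappa_0/100$. Put
\begin{gather*}
\Theta=\tau(\psi-\kappa_0x_1^2),\qquad
I(t)=\|e^\Theta w\|_{L^2(\OO\cap\{\tau\delta<t\})},\\
\mathcal R=e^{\kappa_0\tau}\sup_{B_3\cap\{\delta\ge\kappa_0/40\}}|w|
+e^{-\kappa_0\tau/4}\sup_{B_4}|w|.
\end{gather*}
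Then $|\nabla\Theta|\le3\kappa_0\tau$ and
$|\nabla^2\Theta|\le C\kappa_0\tau^2$. Also $\phi+\psi\le-\kappa_0/3$ in
$\OO\cap\{|x_1|\ge\frac34\}$. Below, $C$ is independent of $\kappa_0$ and $R$,
while $C'$ may depend on them.

Apply the Carleman estimate to $w$ times a cutoff which equals $1$ on
$\OO'=\OO\cap\{|x_1|<\frac34,\ 2n/\tau<\delta<\kappa_0/20\}$. Near the bottom,
the cutoff varies at scale $1/\tau$ in $\{n\le\tau\delta\le2n\}$. There we use
interior estimates at the same scale. The top and the sides contribute to
$\mathcal R$. After division by $\tau^{n+4}$ we get
\begin{equation}\label{b1}
\|(\tau\delta)^{-n-4}e^{\tau\delta+\Theta}w\|_{L^2(\OO')}
\le CI(3n)+C'\mathcal R.
\end{equation}

To absorb $I(3n)$ we use the boundary conditions. Let $K\ge4n$ and
$\kappa_0K\le1$, and put
\[
J=\|e^\Theta\nabla^2w\|_{L^2(\OO\cap\{|x_1|<3/4,\ \tau\delta<K\})},\qquad
W=\|e^\Theta w\|_{L^2(\OO'\cap\{K/2<\tau\delta<3K\})}.
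\]
Test \eqref{weak} with $\chi e^{2\Theta}w$. Here $\chi$ equals $1$ on the set
defining $J$, and vanishes for $|x_1|\ge1$ and for $\tau\delta\ge2K$. On that
set, the Poincar\'e inequality on vertical segments bounds the terms containing
derivatives of $\Theta$ by $C\kappa_0K^2J^2$. On $\{K\le\tau\delta\le2K\}$ we
use interior estimates at scale $1/\tau$. Thus
\[
J^2\le C\kappa_0K^2J^2+C\tau^4W^2+C'\mathcal R^2.
\]
If $\kappa_0K^2$ is small, the Poincar\'e inequality and \eqref{b1} give
\[
I(K)\le CK^2\tau^{-2}J+C'\mathcal R\le CK^2W+C'\mathcal R
\le CK^{n+6}e^{-K/2}I(3n)+C'\mathcal R.
\]
We fix $K$ large, then $\kappa_0$, and then the upper bound on $R$. We obtain
$I(K)\le C'\mathcal R$. For $|x_1|<\frac14$ we have
$\Theta\ge-\kappa_0\tau/12$, so \eqref{b1} yields
\[
\|w\|_{L^2(\OO\cap\{|x_1|<1/4,\ \delta<\kappa_0/20\})}
\le C'e^{\kappa_0\tau/12}\mathcal R .
\]
Optimizing in $\tau$ and using \eqref{cacc}, we find, in the original variables
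and for all small $R$,
\begin{equation}\label{b2}
\MM(P,cR)\le C\Big(\sup_{B_{3R}(P)\cap\{\dist(\cdot,D)\ge cR\}}|w|\Big)^\vartheta
\MM(P,4R)^{1-\vartheta}.
\end{equation}

Now let $x,y,R$ be as in the statement. If $B_{2R}(x)$ does not meet $D$,
Proposition \ref{prop} suffices. Otherwise $B_R(x)\subset B_{3R}(P)$ for some
$P\in\partial D$. We then use \eqref{b2} at scale $3R/c$, and estimate the
supremum in it by Proposition \ref{prop}, applied in
$B_{\Lambda R}(x)\setminus\overline D$.
\end{proof}

\section{The finite vanishing rate at the boundary}\label{sec:rate}

We write $\zeta=x+iy$, $r=|\zeta|$, and $\partial,\db$ for the Cauchy--Riemann
operators. Put $\gamma=\alpha/3$, $\kappa=\gamma^2/8$, $y_+=\max\{y,0\}$ and
\[
\varphi=-\log r+r^\gamma+\kappa\,\frac{|y|^{1+\gamma}+y_+^{1+\gamma}}{r},
\qquad m^2=\frac{|y|^{\gamma-1}}{r}\ge r^{\gamma-2}.
\]
Direct computation in $B_1$ gives $\Delta\varphi\ge cm^2$ and
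$|\nabla\varphi|\le C/r$. For $\tau\ge1$ put
\[
\ell=(r/\tau)^{1/(1+\gamma)},\qquad
s=\tau|y|^{1+\gamma}/r=(|y|/\ell)^{1+\gamma},\qquad
\|f\|=\|e^{\tau\varphi}f\|_{L^2}.
\]
The weight is smaller below the real axis than above it:
\begin{equation}\label{damp}
e^{\tau\varphi(\overline\zeta)}=e^{-\kappa s}e^{\tau\varphi(\zeta)}
\quad\text{for }y>0.
\end{equation}

\begin{lem}\label{dbar}
Let $R<1$, and let $U,p\in H^1$ have compact support in $B_R\setminus\{0\}$.
Put $X_1=\|\db U\|$ and $X_2=\tau^{-1/2}\|r^{\gamma/2}\partial p\|$. Then
\begin{gather}
\sqrt\tau\,\|mU\|+\tau^{-1/2}\|r^{\gamma/2}\nabla U\|\le CX_1,\qquad
\|r^{\gamma/2}mp\|\le CX_2,\label{d1}\\
\||y|^\alpha e^{-\kappa s}\nabla U\|\le CR^cX_1,\qquad
\||y|e^{-\kappa s}\nabla p\|+\|p\|\le CR^cX_2.\label{d2}
\end{gather}
\end{lem}

\begin{proof}
The bounds \eqref{d1} follow from \eqref{first} and \eqref{grad}, since
$\log r$ is harmonic. For $0<b\le1$ we have
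$|y|^be^{-\kappa s}\le C\ell^be^{-\kappa s/2}$. The logarithm of the last
function has gradient at most $C\tau/r=C\ell^{-1-\gamma}$. So \eqref{grad}
gives
\[
\||y|^be^{-\kappa s}\nabla f\|\le C\|\ell^b\,\db f\|
+C\|\ell^{b-1-\gamma}e^{-\kappa s/2}f\|,
\]
and likewise with $\partial$ in place of $\db$. For $f=U$ and $b=\alpha$ we use
\[
\ell^{-1}e^{-\kappa s/2}\le C\ell^{-1}(|y|/\ell)^{(\gamma-1)/2}=C\sqrt\tau\,m,
\qquad\ell^{\alpha-\gamma}\le R^c.
\]
For $f=p$ and $b=1$ we use, as $\gamma\le\frac13$,
\[
\ell\le R^c\tau^{-1/2}r^{\gamma/2},\qquad
1+\ell^{-\gamma}e^{-\kappa s/2}\le C|y|^{-\gamma}\le CR^cr^{\gamma/2}m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{rate}]
Put $\mathcal U_\varrho=B_\varrho(P)\setminus\overline D$. For
$\varrho\le\varrho_0$, with $\varrho_0$ a small constant, these sets are simply
connected and, after dilation, uniformly Lipschitz. We may assume that the
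conformal maps used below take their values in $\mathcal U_{\varrho_0}$.

\emph{Step 1: potentials in case {\rm(I)}.} Let $a=B(1-\nu)$. The cofactor
matrix of $\PP\nabla^2w$ is $B\Delta w\,I-a\nabla^2w$, and the equation
$\LL w=0$ is Saint-Venant's compatibility condition for it. So it is the
symmetric gradient of a field $v=v_1+iv_2\in H^1(\mathcal U_{\varrho_0})$. This
field is determined up to the finite dimensional space $\mathcal N$ of
infinitesimal rigid motions. By Korn's inequality,
\begin{equation}\label{korn}
\inf_{n\in\mathcal N}\|v+n\|_{H^1(\mathcal U_\varrho)}
\le C\|\nabla^2w\|_{L^2(\mathcal U_\varrho)}.
\end{equation}
Let $p=\partial_1w+i\partial_2w$. With derivatives taken in $z=x_1+ix_2$, we
have $\partial p=\frac12\Delta w$, $\db v=-a\db p$ and
$\re\partial v=(2B-a)\partial p$. Put $\phi=v+ap$ and
$\Phi=\partial\phi-p\,\partial a$. Then
\begin{equation}\label{system}
\db\phi=p\,\db a,\qquad\re\Phi=2B\,\partial p,\qquad
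\db\Phi=\partial p\,\db a-\db p\,\partial a.
\end{equation}
With $z=\omega(\zeta)$, define
\[
\sigma=-2iy\,\overline{\omega'(\zeta)},\qquad
Y=4B\overline p-\overline\phi-\sigma\Phi .
\]
By \eqref{conf}, $|\sigma|\le Cy$ and $\db_z\sigma=1+O(y^\alpha)$. By
\eqref{system},
\[
\db(4B\overline p)=\Phi+\overline\Phi+O(|p|),\qquad
\db\,\overline\phi=\overline\Phi+O(|p|).
\]
Hence $|\db Y|\le C(y^\alpha|\Phi|+y|\nabla p|+|p|)$.

The extension of $\sigma\Phi$ by zero into $D$ has its $\db$ derivative in
$L^2$. To see this, cut it off at $y=t$ and let $t\to0$; the error is bounded
by the $L^2$ norm of $\Phi$ on $\{y<2t\}$. So this extension is locally in
$H^1$, and $Y=-\overline\phi$ on the boundary.

We now use $\zeta$ as the variable. Put $U=\phi$ in $B_1^+$ and
$U(\zeta)=-\overline{Y(\overline\zeta)}$ in $B_1^-$, and extend $p$ by zero.
Then $U,p\in H^1_{loc}(B_1)$ and, for $\zeta\in B_1^+$,
\begin{gather}
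|\db U|\le C|p|,\qquad|\partial p|\le C(|\nabla U|+|p|),\label{up}\\
|(\db U)(\overline\zeta)|\le C(y^\alpha|\nabla U|+y|\nabla p|+|p|)(\zeta).
\label{down}
\end{gather}
Let $Z=|U|+|p|$. Let $\xi$ be a radial cutoff, equal to $1$ for
$\varrho\le r\le R/2$ and supported in $\{\varrho/2<r<R\}$. Apply Lemma
\ref{dbar} to $\xi U,\xi p$, and put $G=\||\nabla\xi|Z\|$. By \eqref{up},
\eqref{down} and \eqref{damp},
\[
X_1\le CR^c(X_1+X_2)+CG,\qquad X_2\le CX_1+CR^cX_2+CG.
\]
For a small fixed $R$ it follows that $\|\xi Z\|\le CG$. We may also assume
that $r^{-\tau}\le e^{\tau\varphi}\le(2/r)^\tau$ in $B_R$. Therefore, for all
$\tau\ge1$ and $\varrho<R/8$,
\begin{equation}\label{three}
\|Z\|_{L^2(B_{R/8}\setminus B_\varrho)}
\le C\varrho^{-\tau-1}\|Z\|_{L^2(B_\varrho)}+C2^{-\tau}\|Z\|_{L^2(B_R)}.
\end{equation}

\emph{Step 2: potentials in case {\rm(H)}.} If the roots are double, a linear
change of variables reduces $\LL$ to $\Delta^2$, and Step 1 applies. Let the
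roots $\lambda_1,\lambda_2$ in the upper half plane be distinct. Lekhnitskii's
representation \cite{Le} reads
\[
\nabla w=\re(Vv),\qquad
V=\begin{pmatrix}1&1\\ \lambda_1&\lambda_2\end{pmatrix},\qquad v=(v_1,v_2),
\]
where now $v_j$ is a holomorphic function of $x_1+\lambda_jx_2$. By a
Vandermonde system, the $v_j''$ are linear combinations of the third
derivatives of $w$. So $v$ is determined up to a finite dimensional space
$\mathcal N$ of affine pairs. Moreover, \eqref{korn} holds. Indeed, the
Ne\v{c}as inequality
$\inf_b\|f-b\|_{L^2}\le C\|\nabla f\|_{H^{-1}}$, with $b$ constant, applied to
$f=v_j'$, controls $v$ modulo affine pairs. The affine part is controlled
modulo $\mathcal N$ by $\re(Vv)=\nabla w$ and the Poincar\'e inequality.

Let $\omega_j$ be the map \eqref{conf} for the complex variable
$x_1+\lambda_jx_2$, regarded as a map into the plate. Near $0$, the function
$\beta=\omega_2^{-1}\circ\omega_1$ is an increasing $C^{1,\alpha}$
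diffeomorphism of the real axis. Extend it by
\[
\tilde\beta(x+iy)=(\beta*\chi_{|y|})(x)+iy(\beta'*\chi_{|y|})(x),
\]
where $\chi_t$ is an even mollifier of width $t$. Then
$\nabla\tilde\beta=\beta'(x)I+O(|y|^\alpha)$ and
$|\nabla^2\tilde\beta|\le C|y|^{\alpha-1}$. Near $0$, define
\[
U=(v_1\circ\omega_1,\ v_2\circ\omega_2\circ\tilde\beta)\quad(y>0),\qquad
U(\zeta)=-V^{-1}\overline{VU(\overline\zeta)}\quad(y<0).
\]
As $\nabla w=0$ on $\partial D$, $U$ belongs to $H^1$. Let $\db'$ be the
Cauchy--Riemann operator in the coordinate $\tilde\beta(\zeta)$. For $y>0$ we
have $\db U_1=\db'U_2=0$, hence $|\db U|\le Cy^\alpha|\nabla U|$. By
reflection,
\[
(|\db U_1|+|\db'U_2|)(\overline\zeta)\le Cy^\alpha|\nabla U(\zeta)|,\qquad y>0.
\]
The Laplacian of $\varphi$ in the coordinate $\tilde\beta$ is
\[
(\beta')^{-2}\Delta\varphi
+O(|y|^\alpha|\nabla^2\varphi|+|y|^{\alpha-1}|\nabla\varphi|)
=(\beta')^{-2}\Delta\varphi+O(|y|^{\alpha-\gamma}m^2),
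\]
which is at least $cm^2$ near $0$. So the proof of Lemma \ref{dbar} applies to
$U_2$ with $\db'$ in place of $\db$. Put $Z=|U|$ and
$X=\|\db(\xi U_1)\|+\|\db'(\xi U_2)\|$. Then \eqref{damp} and \eqref{d2} give
$X\le CR^cX+CG$, and \eqref{three} follows as before.

\emph{Step 3: conclusion.} In both cases write $v=v_0+n$. Here $v_0$ is a fixed
potential, bounded in $H^1(\mathcal U_{\varrho_0})$, and $n\in\mathcal N$
realizes the infimum in \eqref{korn} on $\mathcal U_{C\varrho}$. Then
\[
\|Z\|_{L^2(B_\varrho)}\le C\|\nabla^2w\|_{L^2(B_{C\varrho}(P))},\qquad
\|Z\|_{L^2(B_R)}\le C(1+|n|).
\]
For $\varrho\le c$, the left hand side of \eqref{three} controls the $L^2$
norms of $\nabla w$ and $v$ on a fixed disc outside $D$. By Proposition
\ref{lower} and interior estimates, it is at least
$\max\{c,\,c|n|-C\}$, hence at least $c(1+|n|)$. A sufficiently large constant
$\tau$ therefore absorbs the last term of \eqref{three}. We obtain
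$\|\nabla^2w\|_{L^2(B_{C\varrho}(P))}\ge c\varrho^{\tau+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop} in case {\rm(I)}]
After a dilation, let $w$ be any solution in $B_1$. Define $p$ and $U=\phi$ in
the whole disc as in Step 1 above. Then \eqref{up} holds in $B_1$, and
\eqref{three} follows without any reflection. Take $\varrho=R/32$ and normalize
$v$ on $B_\varrho$. By the Korn and Poincar\'e inequalities,
\[
\|w\|_{H^1(B_{R/8})}\le Ce^{C\tau}\|w\|_{H^2(B_{R/32})}
+C2^{-\tau}\|w\|_{H^2(B_R)}.
\]
Interior estimates and optimization in $\tau$ give a three spheres inequality
in the supremum norm, with radii $R/16$, $R/10$, $2R$. We iterate it as in case
(A).
\end{proof}

\section{Optimality of the logarithmic rate}\label{sec:opt}

We adapt the counting argument of Mandache \cite{Ma} and Di Cristo and Rondi
\cite{DR}.

\begin{proof}[Proof of Theorem \ref{opt}]
In suitable units $\Omega=B_3$. We use polar coordinates $(r,\theta)$, and the
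constants may depend on $k$ and on the couple fields. Fix a nonzero
$\chi\in C_0^\infty(0,1)$ with $0\le\chi\le1$. For $\sigma\in\{0,1\}^n$ let
\[
D_\sigma=\Big\{r<1+n^{-k}\sum_{j=0}^{n-1}\sigma_j\,
\chi\Big(\frac{n\theta}{2\pi}-j\Big)\Big\}.
\]
These $2^n$ inclusions are uniformly of class $C^k$, and their mutual distances
are at least $cn^{-k}$.

Let $w_\sigma$ be the solution for $D_\sigma$ and one of the couple fields, and
let $u=w_\sigma-w_0$. Then $\int_\Omega\PP\nabla^2u\cdot\nabla^2\varphi=0$
whenever $\varphi$ vanishes in $B_2$. By rotational invariance, the same is
true of each angular Fourier component $u_l$. For $|l|\ge2$, on each circle of
radius between $2$ and $3$, the $L^2$ norms satisfy
\[
l^2\|u_l\|\le C|l|\,\|\nabla u_l\|\le C\|\nabla^2u_l\|.
\]
Put $E(t)=\int_{t<r<3}|\nabla^2u_l|^2$. Testing with $\overline{u_l}$ times a
radial cutoff at scale $1/|l|$, we get
\[
E(t+|l|^{-1})\le C\big(E(t)-E(t+|l|^{-1})\big),\qquad2\le t\le\tfrac52 .
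\]
Hence $E(\frac52)\le Ce^{-c|l|}$. The Fourier coefficients of $u$ and
$\partial_nu$ on $\partial\Omega$ are therefore bounded by $Ce^{-c|l|}$.

Round the coefficients with $|l|\le L$ to a grid of mesh $e^{-L}$, for all the
couple fields. There are at most $e^{CL^2}$ possible outcomes, which is less
than $2^n$ for $L=c\sqrt n$. So two distinct inclusions give the same outcome.
For them $\EE(w_1-w_2)\le\epsilon_n:=Ce^{-c\sqrt n}$, while
$d\ge cn^{-k}\ge c|\log\epsilon_n|^{-2k}$.
\end{proof}

\end{document}
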